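\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\bG}{\mathbb G}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gog}{\mathfrak g}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gr}{\mathfrak r}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gw}{\mathfrak w}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\Df}{\mathsf D}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
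\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\height}{\operatorname{ht}}

\begin{document}

\title[Effective equidistribution of $\SL_k\times\SL_l$-orbits]{A short proof of effective equidistribution for closed $\SL_k\times\SL_l$-orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aka, Einsiedler, Li, and Mohammadi on effective equidistribution of closed orbits of $\SL_k(\R)\times\SL_l(\R)$ in congruence quotients of $\SL_{k+l}(\R)$. The argument uses uniform spectral gap and quantitative nondivergence. Its error term is independent of the height of the orbit.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Ratner \cite{Ratner} and of Mozes and Shah \cite{MS}, a nonzero limit of the invariant probability measures on closed orbits of a semisimple group without compact factors is again homogeneous. For congruence quotients, Einsiedler, Margulis, and Venkatesh \cite{EMV} obtained a polynomial rate in this statement when the acting group has finite centralizer.

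The first case with a centralizer of positive dimension was settled by Aka, Einsiedler, Li, and Mohammadi \cite{AELM}. Wieser \cite{Wieser} later treated arbitrary centralizers, with a rate in terms of discriminants, by means of an effective closing lemma. See \cite{ELMW} for compact adelic quotients. These works follow \cite{EMV} in using effectively generic points and an effective generation theorem for subgroups. We show here that the theorem of \cite{AELM} can be proved in a few pages without either tool.

Let $k,l\in\N$ and $n=k+l$. Let $\bG$ be a $\Q$-form of $\SL_n$ which is split over $\R$, and identify $G=\bG(\R)$ with $\SL_n(\R)$. Fix a $\Q$-embedding $\rho:\bG\to\SL_N$. Let $\Gamma$ be $G\cap\rho^{-1}(\SL_N(\Z))$, or more generally any lattice in $G$ containing a principal congruence subgroup of this group, and put $X=G/\Gamma$. In block notation, let
\[
H=\begin{bmatrix}\SL_k(\R)&0\\0&\SL_l(\R)\end{bmatrix},\qquad
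W^+=\begin{bmatrix}I_k&*\\0&I_l\end{bmatrix},\qquad
W^-=\begin{bmatrix}I_k&0\\ *&I_l\end{bmatrix},
\]
and $P^\pm=HW^\pm$. Fix a Haar measure on each of the groups $S=H,P^\pm,G$. As usual, closed orbits $Sx$ are understood to have finite volume $\vol(Sx)$, and $\mu_{Sx}$ is the $S$-invariant probability measure on $Sx$. The height function $\height$ and the Sobolev norms $\cS_d$ are those of \cite{AELM}; they are recalled in \S\ref{sec:notation}.

\begin{thm}\label{thm:main}
Suppose $(k,l)\neq(2,2)$. There are $d\in\N$ and $\kappa_1>0$, depending only on $k$ and $l$, and $V_0=V_0(G,H,\Gamma)$ with the following property. For every closed orbit $Hx_0$ and every $V>V_0$ there is $S\in\{H,P^+,P^-,G\}$ such that $Sx_0$ is closed, $\vol(Sx_0)\le V$, and
\[
|\mu_{Hx_0}(f)-\mu_{Sx_0}(f)|\ll V^{-\kappa_1}\cS_d(f)\qquad\text{for all }f\in C_c^\infty(X).
\]
The implied constant depends only on $G$, $H$, and $\Gamma$.
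\end{thm}

In \cite[Thm.~1.1]{AELM} the right side carries an additional positive power of $\inf_{Hx_0}\height$. The height is bounded below on $X$, so Theorem~\ref{thm:main} implies that result.

The overall plan is taken from \cite{AELM}. We first show that $\mu_{Hx_0}$ is almost invariant under $W^+$ or $W^-$, and then average over that group. The steps become shorter for four reasons.

\begin{enumerate}
\item Nearby points of the orbit are found by Blichfeldt's volume argument, applied to all of $X$. Almost invariance therefore needs neither nondivergence nor a hypothesis on the height.
\item These points are moved apart by a diagonal flow in $H$. This idea is due to Margulis (see the introduction of \cite{EMV}) and was used by Mohammadi \cite{Mohammadi} for $\operatorname{SO}(2,1)\subset\SL_3(\R)$. We average over an open ball in $H$, so the two points need not be aligned. We also test only one function and one translate of it for each of finitely many candidate directions. Markov's inequality then replaces the effective ergodic theorem and its Sobolev trace estimates.
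\item The centralizer helps. It lets us normalize the new direction to one of two fixed vectors, and a fixed word in the generators then replaces effective generation.
\item The group $S$ is read off from two covolumes. Equidistribution in a $P^\pm$-orbit reduces to averaging on a torus, so no spectral gap or generic points on such orbits are needed. The Dani--Margulis theorem on parabolic subgroups, used in \cite[\S4]{AELM}, gives way to an observation about the Killing form.
\end{enumerate}

Apart from classical facts about lattices and arithmetic groups, we quote two results: uniform spectral gap (Theorem~\ref{thm:gap}) and the nondivergence estimate of Kleinbock and Margulis (Theorem~\ref{thm:KM}). Both are also used in \cite{AELM}. The case $(k,l)=(2,2)$ is excluded, as it is there, because Lemma~\ref{lem:sub} fails for it.

\section{Notation and preliminaries}\label{sec:notation}

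\subsection{Constants}
Implied constants may depend on $G$, $H$, $\Gamma$, and the choices fixed below, but never on an orbit or a test function. As in \cite{EMV}, the symbol $\star$ stands for a positive exponent which depends only on $k,l$ and may change between occurrences. Test functions may be taken to be real valued.

\subsection{Setup}
If $k=l=1$, the orbits of $H$ are points and we may take $S=H$. After permuting coordinates we may therefore assume that
\[
k\geq\max(l,3)\qquad\text{or}\qquad (k,l)=(2,1).
\]
Put $p=kl$. For $\tau>0$ let $a_\tau=\diag(\tau^{l/n}I_k,\tau^{-k/n}I_l)$. These elements form a group $A$ which centralizes $H$. Write $\gog,\gh,\ga,\gw^\pm$ for the Lie algebras of $G,H,A,W^\pm$, and set
\[
\gw=\gw^+\oplus\gw^-,\qquad \gr=\ga\oplus\gw,\qquad\text{so that}\quad\gog=\gh\oplus\gr.
\]
On $\gw^\pm$ the map $\Ad(a_\tau)$ is multiplication by $\tau^{\pm1}$.

We use the Hilbert--Schmidt norm on matrices and the associated right invariant metric $\dist$ on $G$, and put $|g|=\max(\|g\|,\|g^{-1}\|)$. Another norm would change $\height$ and $\cS_d$ only by bounded factors. The $G$-invariant probability measure on $X$ is denoted by $m$.

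Let $U=\{u_t\}$ and $\{b_t\}$ be the upper unipotent and the diagonal one-parameter subgroups of the principal $\SL_2(\R)$ in $H$. Thus
\[
b_t=\diag\bigl(e^{(k-1)t},e^{(k-3)t},\dots,e^{(1-k)t};\ e^{(l-1)t},e^{(l-3)t},\dots,e^{(1-l)t}\bigr).
\]
The elementary matrices $E^+=E_{1,n}\in\gw^+$ and $E^-=E_{k+1,k}\in\gw^-$ satisfy
\begin{equation}\label{eq:weights}
\Ad(b_t)E^\pm=e^{(n-2)t}E^\pm .
\end{equation}
For $t\ge0$, every other elementary matrix in $\gw$ is an eigenvector of $\Ad(b_t)$ with eigenvalue at most $e^{(n-4)t}$.

Let $\Sigma$ be the finite group of signed permutation matrices in $H$. Up to sign, it permutes the elementary matrices in $\gw^+$ transitively, and likewise those in $\gw^-$.

\subsection{Height and covolume}
Fix a $\Gamma$-stable lattice $\gog_\Z\subset\gog(\Q)$ with $[\gog_\Z,\gog_\Z]\subset\gog_\Z$. For $x=g\Gamma$ put $\gog_x=\Ad(g)\gog_\Z$. This lattice is closed under brackets, so the Killing form is integral on it. Its covolume does not depend on $x$. The \emph{height} of $x$ is
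\[
\height(x)=\max\{\|v\|^{-1}:0\ne v\in\gog_x\}\gg1 .
\]
A subspace $\gl\subset\gog$ is \emph{$x$-rational} if $\gl\cap\gog_x$ is a lattice in $\gl$. We write $\covol_x(\gl)$ for the covolume of this lattice, with the value $1$ if $\gl=0$ and $\infty$ if $\gl$ is not $x$-rational. Define
\[
\Delta^\pm(x)=\covol_x(\gw^\pm)^{1/p}\in(0,\infty].
\]
The function $\Delta^\pm$ is constant on $P^\pm$-orbits, and
\begin{equation}\label{eq:Delta}
\Delta^\pm(a_\tau x)=\tau^{\pm1}\Delta^\pm(x),\qquad \height(x)\gg\Delta^\pm(x)^{-1}.
\end{equation}
The inequality is Minkowski's first theorem. We use his second theorem in the following form.
\begin{itemize}
\item[(M)] A lattice of rank $j$ and covolume $c$ with no nonzero vector shorter than $1/R$ contains $j$ independent vectors of length $\ll cR^{j-1}$.
\end{itemize}

For a fixed compact set $\Omega\subset G$ and all $x,z\in X$ we have
\begin{equation}\label{eq:mult}
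\#\{g\in\Omega:gx=z\}\ll\height(x)^\star .
\end{equation}
Indeed, it suffices to count the $g\in\Omega^{-1}\Omega$ that fix $x$. By (M), $\gog$ has a basis consisting of vectors of $\gog_x$ of length $\ll\height(x)^\star$. For each of these vectors there are $\ll\height(x)^\star$ possible images under $\Ad(g)$, and the images determine $g$ up to the center.

\subsection{Spectral input}
For a function $f$ on $X$ we write $(f\circ g)(x)=f(gx)$.

\begin{thm}\label{thm:gap}
There are $r\in\N$ and $\kappa_2\in(0,1]$, depending only on $k,l$, with the following property. Let $(L,\nu,c_t)$ be $(G,m,a_{e^t})$, or $(H,\mu_{Hx},b_t)$ for any closed orbit $Hx$. Then for all $t\in\R$ and all $L$-smooth vectors $f_1,f_2\in L^2(\nu)$,
\[
\bigl|\nu\bigl((f_1\circ c_t)f_2\bigr)-\nu(f_1)\nu(f_2)\bigr|\ll e^{-\kappa_2|t|}N(f_1)N(f_2).
\]
Here $N(f)=\sum_\cD\|\cD f\|_{L^2(\nu)}$, summed over the monomials of degree at most $r$ in a fixed basis of $\Lie(L)$.
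\end{thm}

This is the standard form of uniform spectral gap; see \cite[\S6]{EMV}. For $\SL_j(\R)$ with $j\ge3$, such decay holds uniformly in all unitary representations without invariant vectors \cite{Oh}. For a factor $\SL_2(\R)$ of $H$, the relevant lattices are congruence lattices in quaternion algebras over $\Q$, and the decay follows from \cite{Selberg,JL,CHH}. Note that $b_t$ tends to infinity in each nontrivial factor of $H$, so the estimate also covers reducible lattices in $H$.

\subsection{Sobolev norms and almost invariance}
With $\cD$ running over the monomials in a fixed basis of $\gog$, put
\[
\cS_d(f)^2=\sum_{\deg\cD\le d}\|\height^d\,\cD f\|^2_{L^2(m)},\qquad
\|f\|_{C^r}=\max_{\deg \cD\le r}\|\cD f\|_\infty .
\]
Let $\deg\cD\le r$ and $d\geq r+\dim G$. Apply the Sobolev embedding theorem to $g\mapsto\cD f(gx)$ on the unit ball of $G$, where $\height(gx)\asymp\height(x)$. By \eqref{eq:mult} this gives $|\cD f(x)|^2\ll\height(x)^{\star-2d}\cS_d(f)^2$, with $\star$ independent of $d$. We may therefore fix $d=d(k,l)$ so that
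\begin{equation}\label{eq:sob}
\|f\|_{C^r}\ll\cS_d(f)\qquad\text{and}\qquad|f(x)|\ll\height(x)^{-1}\cS_d(f).
\end{equation}

From now on $Hx_0$ is a closed orbit and $\mu=\mu_{Hx_0}$. The \emph{defect} of $g\in G$ is
\[
\Df(g)=\sup\bigl\{|\mu(f\circ g)-\mu(f)|:f\in C_c^\infty(X),\ \|f\|_{C^r}\le1\bigr\}\le2 .
\]
It vanishes on $H$ and satisfies $|\Df(g)-\Df(g')|\ll\dist(g,g')$. Since $\|f\circ g\|_{C^r}\ll|g|^\star\|f\|_{C^r}$, we also have
\begin{equation}\label{eq:word}
\Df(g^{-1})\ll|g|^\star\Df(g),\qquad \Df(gg')\ll\Df(g)+|g|^\star\Df(g').
\end{equation}

\section{Structure of invariant subspaces}

\begin{lem}\label{lem:sub}
Let $\gn\subset\gw$ be an $H$-invariant subspace other than $0$, $\gw^+$, $\gw^-$, and $\gw$. Then $(k,l)=(2,1)$, $\dim\gn=2$, and $[\gn,\gn]=\ga$.
\end{lem}

\begin{proof}
The $H$-modules $\gw^\pm$ are irreducible. Under $\SL_k(\R)$ they are multiples of the standard representation and of its dual, so they are not isomorphic if $k\ge3$. Hence $(k,l)=(2,1)$ and $\gn$ is irreducible, with a highest weight vector $v=E_{13}+\beta E_{32}$, $\beta\ne0$. It is spanned by $v$ and $v'=[E_{21},v]=E_{23}-\beta E_{31}$, and $[v,v']=-\beta\diag(1,1,-2)$.
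\end{proof}

\begin{lem}\label{lem:covol}
If $\Delta^+(x)\ge1$ and $\Delta^-(x)\geq1$, then $\covol_x(\gl)\gg1$ for every $H$-invariant subspace $\gl\subset\gog$.
\end{lem}

\begin{proof}
We may assume that $\gl$ is $x$-rational. Let $\gn$ be the kernel of the restriction of the Killing form $B$ to $\gl$. It is $x$-rational, $H$-invariant, and isotropic. Project $\gl\cap\gog_x$ to the Euclidean orthogonal complement of $\gn$ in $\gl$. The image is a lattice of covolume $c=\covol_x(\gl)/\covol_x(\gn)$ on which $B$ is integral and nondegenerate. Its Gram determinant is a nonzero integer of size $\ll c^2$. So $c\gg1$, and it remains to show that $\covol_x(\gn)\gg1$.

The simple ideals of $\gh$ and the line $\ga$ are irreducible $H$-modules of multiplicity one in $\gog$. None of them is isotropic, and neither is $\gw$. Thus $\gn\subsetneq\gw$. If $\gn$ is $0$ or $\gw^\pm$, we are done. Otherwise, by Lemma~\ref{lem:sub}, the lattice $\gn\cap\gog_x$ has a basis $v,v'$ for which $z=[v,v']$ is a nonzero element of $\ga\cap\gog_x$. Then
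\[
1\le B(z,z)\ll\|z\|^2\ll\|v\wedge v'\|^2=\covol_x(\gn)^2.\qedhere
\]
\end{proof}

The next lemma is a variant of \cite[Lemma 5.3]{AELM} and, like it, comes from integrality.

\begin{lem}\label{lem:central}
There is $c>0$, independent of the closed orbit $Hx_0$, such that $\exp(w)Hx_0\neq Hx_0$ for all $w\in\ga$ with $0<\|w\|<c$.
\end{lem}

\begin{proof}
Let $F$ be the space of $H$-fixed vectors in $\bigwedge^p\gog$. By the Borel density theorem, $F$ is also the fixed space of the stabilizer of $x_0$ in $H$. This stabilizer preserves $\bigwedge^p\gog_{x_0}$, so $F\cap\bigwedge^p\gog_{x_0}$ is a lattice in $F$.

Suppose that $\exp(w)hx_0=x_0$ with $w\in\ga$ and $h\in H$. Then $\exp(w)h$ preserves this lattice and acts on $F$ as $\exp(w)$ does. So the characteristic polynomial of $\exp(w)$ on $F$ has integer coefficients. If $w$ is small, this polynomial must equal that of the identity. But $a_\tau$ acts by $\tau^p$ on the line $\bigwedge^p\gw^+\subset F$. Hence $w=0$.
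\end{proof}

\begin{lem}\label{lem:Porbit}
If $\Delta^+(x)<\infty$, then $P^+x$ is closed and $\vol(P^+x)\ll\Delta^+(x)^p$. The same holds with $-$ in place of $+$.
\end{lem}

\begin{proof}
Write $x=g\Gamma$. The subspace $\Ad(g^{-1})\gw^+$ is defined over $\Q$, so its normalizer is a parabolic $\Q$-subgroup of $\bG$. The commutator subgroup of this parabolic has no nontrivial characters, and its group of real points is $g^{-1}P^+g$. By the theorem of Borel and Harish-Chandra \cite{BHC}, $P^+x$ is closed and has finite volume.

The parabolic $\Q$-subgroups form finitely many $\Gamma$-conjugacy classes \cite[\S15]{Borel}. Hence $x=qx_i$, where $x_i$ belongs to a fixed finite set of points with $\Delta^+(x_i)<\infty$, and $q\in G$ normalizes $\gw^+$, that is, $q$ is block upper triangular. In passing from $x_i$ to $qx_i$, both $\vol(P^+x_i)$ and $\Delta^+(x_i)^p$ are multiplied by $|\det(\Ad(q)|_{\gw^+})|$. Their ratio therefore takes only finitely many values.
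\end{proof}

\section{Nondivergence of closed orbits}

We need the following special case of \cite[Thm.~5.2]{KM98}, for polynomial maps.

\begin{thm}[Kleinbock--Margulis]\label{thm:KM}
Let $x\in X$, $T>0$, and $0<c\le1/\dim\gog$. Suppose that every nonzero $x$-rational subspace $\gl$ satisfies
\[
\sup_{0\le t\le T}\covol_{u_tx}(\Ad(u_t)\gl)\ge c .
\]
Then $|\{t\in[0,T]:\height(u_tx)>R\}|\ll_c R^{-\star}T$ for all $R\ge1$.
\end{thm}

We pass from trajectories to closed orbits in the usual way; compare \cite[App.~B]{EMV}.

\begin{cor}\label{cor:nondiv}
If $Hy$ is closed, $\Delta^+(y)\ge1$, and $\Delta^-(y)\ge1$, then $\mu_{Hy}(\{\height>R\})\ll R^{-\star}$ for all $R\geq1$.
\end{cor}

\begin{proof}
The conjugates of $U$ generate $H$. So if a subspace $\gl$ is not $H$-invariant, the $h\in H$ for which $\Ad(h)\gl$ is $U$-invariant form a proper algebraic subset of $H$. There are only countably many $y$-rational subspaces. Hence for almost every $x\in Hy$, every $U$-invariant $x$-rational subspace is $H$-invariant. By Moore's theorem $U$ acts ergodically on $Hy$, so we may choose such an $x$ which is also Birkhoff generic for the set $\{\height>R\}$.

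Let $c\le1/\dim\gog$ be a lower bound as in Lemma~\ref{lem:covol}. Only finitely many $x$-rational subspaces $\gl$ have covolume less than $c$. None of them is $H$-invariant, so none is $U$-invariant. For each of them $\covol_{u_tx}(\Ad(u_t)\gl)$ is the norm of a nonconstant vector-valued polynomial in $t$. Thus Theorem~\ref{thm:KM} applies for all large $T$. Let $T\to\infty$.
\end{proof}

\section{From mixing to a new almost invariant}

Throughout this section, $\delta=\vol(Hx_0)^{-1/\dim\gr}$.

\begin{lem}\label{lem:pigeon}
Suppose $\delta$ is small enough. Then every Borel set $E\subset Hx_0$ with $\mu(E)\ge1/2$ contains points $x$ and $x'=\exp(w)h_0x$, where $w\in\gr\setminus\ga$, $h_0\in H$, and $\|w\|+\dist(h_0,e)\ll\delta$.
\end{lem}

\begin{proof}
The map $(w,h)\mapsto\exp(w)h$ from $\gr\times H$ to $G$ gives coordinates near the identity. Consider the map
\[
\{w\in\gr:\|w\|<C\delta\}\times E\to X,\qquad(w,x)\mapsto\exp(w)x .
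\]
With respect to $dw\,d\!\vol$ and $m$, its Jacobian depends only on $w$ and is $\asymp1$ when $C\delta$ is small. If the map were injective, we would have
\[
C^{\dim\gr}=(C\delta)^{\dim\gr}\vol(Hx_0)\ll m(X)=1 .
\]
Fix $C$ so large that this fails. Then $\exp(w')x'=\exp(w'')x$ for some $x,x'\in E$ and some $w'\ne w''$ of norm less than $C\delta$.

Write $\exp(-w')\exp(w'')=\exp(w)h_0$ in the above coordinates. Uniqueness of the coordinates shows that $w\neq0$. If $w$ were in $\ga$, then $\exp(w)Hx_0=Hx'=Hx_0$, contrary to Lemma~\ref{lem:central}.
\end{proof}

\begin{prop}\label{prop:drift}
There is $v=\alpha E^++\beta E^-$ with $1\le\max(|\alpha|,|\beta|)\le e^n$ such that $\Df(\exp v)\ll\vol(Hx_0)^{-\star}$.
\end{prop}

\begin{proof}
Since $\Df\le2$, we may assume that $\delta$ is small. Define $t_0$ and $\eta$ by
\[
e^{-nt_0}=\delta,\qquad \eta^{r+4}=e^{-\kappa_2t_0}.
\]
Then $\eta=\delta^\star$, $\delta\le\eta^2$, and $e^{-t_0}\le\eta$.

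\smallskip
\emph{Averages.} Let $\phi$ be a smooth probability density on $H$, supported in the ball of radius $\eta$ about $e$, whose derivatives of order $j\le r$ have $L^1$-norm $\ll\eta^{-j}$. For $t\geq0$ put
\[
\mathcal A_tf(x)=\int_Hf(b_thx)\phi(h)\,dh .
\]
For $\xi\in L^2(\mu)$ let $\xi_\phi(x)=\int\xi(h^{-1}x)\phi(h)\,dh$. Then $\mu(\xi\,\mathcal A_tf)=\mu((f\circ b_t)\xi_\phi)$ and $\mu(\xi_\phi)=\mu(\xi)$, and $N(\xi_\phi)\ll\eta^{-r}\|\xi\|_{L^2(\mu)}$. Theorem~\ref{thm:gap} and duality give
\begin{equation}\label{eq:L2}
\|\mathcal A_tf-\mu(f)\|_{L^2(\mu)}\ll\eta^{-r}e^{-\kappa_2t}\|f\|_{C^r}.
\end{equation}
Replacing $x$ by $h_0x$ with $h_0\in H$ only translates $\phi$. So, uniformly in $t$,
\begin{equation}\label{eq:shift}
|\mathcal A_tf(h_0x)-\mathcal A_tf(x)|\ll\eta^{-1}\dist(h_0,e)\|f\|_\infty .
\end{equation}

\smallskip
\emph{A good set.} Let $\mathcal N$ be the set of vectors $v$ as in the statement with $\alpha,\beta\in\eta\Z$. For each $v\in\mathcal N$ choose $f_v\in C_c^\infty(X)$ with $\|f_v\|_{C^r}\le1$ such that $f_v'=f_v\circ\exp v$ satisfies
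\begin{equation}\label{eq:witness}
|\mu(f_v')-\mu(f_v)|\ge\tfrac12\Df(\exp v).
\end{equation}
The family $\mathcal F=\{f_v,f'_v:v\in\mathcal N\}$ has $\ll\eta^{-2}$ members, each of $C^r$-norm $\ll1$. By \eqref{eq:L2}, the function
\[
\Phi(x)=\sum_{\sigma\in\Sigma}\ \sum_{f\in\mathcal F}\ \sum_{t\in\Z,\ t\ge t_0}|\mathcal A_tf(\sigma x)-\mu(f)|
\]
satisfies $\mu(\Phi)\ll\eta^{-2-r}e^{-\kappa_2t_0}=\eta^2$. By Markov's inequality, the $\Sigma$-invariant set $E=\{x\in Hx_0:\Phi(x)\le\eta\}$ has measure at least $1/2$.

\smallskip
\emph{Drift.} Take $x$ and $x'=\exp(w)h_0x$ in $E$ as in Lemma~\ref{lem:pigeon}. Write $w=w_0+w_1$ with $w_0\in\ga$ and $0\ne w_1\in\gw$. Let $s$ be the largest absolute value of an entry of $w_1$. We may move $x,x'$ by an element of $\Sigma$ and conjugate $w,h_0$ accordingly. So we may assume that $s$ is attained by the coefficient of $E^+$ or of $E^-$.

Choose $t\in\Z$ with $2\le e^{(n-2)t}s<2e^{n-2}$. Since $s\ll\delta$ and $\delta$ is small, we have $t\ge t_0$. For $h$ in the support of $\phi$, we have $\Ad(h)w_0=w_0=O(\delta)$, and $\Ad(h)w_1-w_1$ is an element of $\gw$ of norm $\ll\eta s$. By \eqref{eq:weights} and the sentence following it, there is $v\in\mathcal N$, independent of $h$, with
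\[
\Ad(b_th)w=v+O(\delta+\eta+e^{-2t})=v+O(\eta).
\]
As $b_thx'=\exp(\Ad(b_th)w)\,b_thh_0x$, this and \eqref{eq:shift} give
\[
\mathcal A_tf_v(x')=\mathcal A_tf_v'(h_0x)+O(\eta)=\mathcal A_tf'_v(x)+O(\eta).
\]
Since $x,x'\in E$, it follows that $\mu(f_v)=\mu(f'_v)+O(\eta)$. By \eqref{eq:witness}, $\Df(\exp v)\ll\eta$.
\end{proof}

\section{Generation of a horospherical subgroup}

\begin{lem}\label{lem:gen}
Let $v_0=E^++E^-$ or $v_0=E^+-E^-$. Then $H$ and $\exp v_0$ generate $G$ as an abstract group.
\end{lem}

\begin{proof}
Let $L$ be the group they generate. By \eqref{eq:weights} it contains $\exp(\R v_0)$. Let $\gs$ be the span of all $v\in\gog$ with $\exp(\R v)\subset L$. It is $\Ad(L)$-invariant, hence a subalgebra, and it contains $\gh$ and $v_0$.

Lemma~\ref{lem:sub}, applied to $\gs\cap\gw$, shows that $\gs$ contains $\gw$ or $\ga$. In the second case $\gs$ contains $\R v_0+[\ga,v_0]=\R E^++\R E^-$, and so again it contains $\gw$. Since $\gh$ and $\gw$ generate $\gog$, we get $\gs=\gog$. Thus $L$ contains a neighborhood of the identity, and $L=G$.
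\end{proof}

\begin{prop}\label{prop:W}
For at least one choice of sign,
\[
\Df(\exp u)\ll(1+\|u\|)^\star\vol(Hx_0)^{-\star}\qquad\text{for all }u\in\gw^\pm .
\]
\end{prop}

\begin{proof}
We may assume that $\vol(Hx_0)\geq1$. Let $v=\alpha E^++\beta E^-$ be as in Proposition~\ref{prop:drift}, so that $\Df(\exp v)\ll\epsilon=\vol(Hx_0)^{-\star}$. Suppose that $|\alpha|\ge|\beta|$; the other case is symmetric and leads to the sign $-$. By \eqref{eq:word} we may assume that $\alpha>0$. We claim that for $0<\theta\le1$,
\begin{equation}\label{eq:root}
\Df(\exp(\alpha E^+))\ll\theta+\theta^{-\star}\epsilon .
\end{equation}

If $|\beta|\le\theta$, this holds because $\Df$ is Lipschitz. Otherwise put $c=a_\tau b_t$, where $\tau e^{(n-2)t}=\alpha$ and $\tau^{-1}e^{(n-2)t}=|\beta|$. Then $|c|\ll\theta^{-\star}$, $c$ normalizes $H$, and
\[
\Ad(c)E^+=\alpha E^+,\qquad\Ad(c)v_0=v
\]
for one of the two vectors $v_0$ in Lemma~\ref{lem:gen}. By that lemma, $\exp E^+$ is a word in $\exp(\pm v_0)$ and elements of $H$. Fix such a word once and for all, and conjugate it by $c$. This expresses $\exp(\alpha E^+)$ as a word of the same length in $\exp(\pm v)$ and elements $h\in H$ with $|h|\ll\theta^{-\star}$. Now \eqref{eq:root} follows from \eqref{eq:word}.

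Taking $\theta$ to be a small power of $\epsilon$, we get $\Df(\exp(\alpha E^+))\ll\epsilon^\star$. For $i\le k<j$ and $|s|\geq1$, the matrix $I+sE_{ij}$ is conjugate to $\exp(\alpha E^+)$ by some $h\in H$ with $|h|\ll|s|$: use $\diag(s/\alpha,\alpha/s,1,\dots,1)$ and an element of $\Sigma$. For $u\in\gw^+$, the element $\exp u$ is a product of $2p$ such matrices with $|s|\ll1+\|u\|$. Apply \eqref{eq:word} once more.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We treat the case where Proposition~\ref{prop:W} holds with the sign $+$. For the other case, exchange the signs and replace $a_\tau$ by $a_\tau^{-1}$ throughout this section. Fix a smooth, compactly supported probability density $\psi$ on $\gw^+$, and put
\[
M_Tf(x)=\int_{\gw^+}f(\exp(Tu)x)\psi(u)\,du .
\]
We need two pointwise estimates for these averages. The first is Margulis's thickening argument; compare \cite[Prop.~2.4.8]{KM96}.

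\begin{lem}\label{lem:thick}
For $x\in X$, $\tau\ge1$, and $f\in C_c^\infty(X)$,
\[
|M_\tau f(x)-m(f)|\ll\height(a_\tau^{-1}x)^\star\,\tau^{-\star}\|f\|_{C^r}.
\]
\end{lem}

\begin{proof}
Let $y=a_\tau^{-1}x$ and $Q=AP^-$. For $0<\eta\le1$, take a smooth probability density $\chi$ on $Q$, supported in the ball of radius $\eta$, with derivatives of order at most $r$ bounded by $O(\eta^{-\star})$. The map $(q,u)\mapsto q\exp u$ is a diffeomorphism of $Q\times\gw^+$ onto an open subset of $G$. By \eqref{eq:mult}, the image of $\chi(q)\psi(u)\,dq\,du$ under $(q,u)\mapsto q\exp(u)y$ is therefore $\Psi\,dm$ for some $\Psi\in C_c^\infty(X)$ with $\|\Psi\|_{C^r}\ll\eta^{-\star}\height(y)^\star$.

We have $a_\tau q\exp(u)y=(a_\tau qa_\tau^{-1})\exp(\tau u)x$, and $\Ad(a_\tau)$ does not expand $\Lie(Q)$. Together with Theorem~\ref{thm:gap} this gives
\begin{align*}
M_\tau f(x)&=m\bigl((f\circ a_\tau)\Psi\bigr)+O(\eta\|f\|_{C^r})\\
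&=m(f)+O\bigl((\eta+\tau^{-\kappa_2}\eta^{-\star}\height(y)^\star)\|f\|_{C^r}\bigr).
\end{align*}
Take $\eta$ to be a small power of $1/\tau$.
\end{proof}

\begin{lem}\label{lem:torus}
Let $\tau\ge1$ and $T=\tau^{2p}$. If $\Delta^+(x)\le\tau$, then $W^+x$ is compact, and its invariant probability measure $\mu_{W^+x}$ satisfies
\[
|M_Tf(x)-\mu_{W^+x}(f)|\ll\tau^{-1}\cS_d(f)\qquad\text{for all }f\in C_c^\infty(X).
\]
\end{lem}

\begin{proof}
Clearing denominators in the exponential series gives $q\in\N$ such that $\exp(qv)\in\Gamma$ for all nilpotent $v\in\gog_\Z$. Let $\Lambda=\gw^+\cap\gog_x$. Then $\exp(q\Lambda)$ fixes $x$, so $W^+x$ is a torus.

Since $W^+$ acts trivially on $\gw^+$, we have $\Lambda\subset\gog_z$ for all $z\in W^+x$. If $\Lambda$ has a nonzero vector shorter than $1/\tau$, then $\height>\tau$ on all of $W^+x$. In that case both terms are $\ll\tau^{-1}\cS_d(f)$ by \eqref{eq:sob}.

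Otherwise (M) shows that every $z\in W^+x$ has the form $\exp(u)x$ with $\|u\|\ll\tau^{2p-1}$. Replacing $x$ by $z$ translates $\psi$ by $u/T$, so
\[
|M_Tf(z)-M_Tf(x)|\ll\tau^{-1}\|f\|_\infty .
\]
Integrate over $z$ and use $\mu_{W^+x}(M_Tf)=\mu_{W^+x}(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\vol(Hx_0)\le V$, take $S=H$. Suppose that $\vol(Hx_0)>V>V_0\geq1$. By Proposition~\ref{prop:W},
\[
|\mu(M_Tf)-\mu(f)|\ll T^\star V^{-\star}\cS_d(f)\qquad\text{for all }T\geq 1 .
\]
Hence there is $\kappa_3\in(0,\frac1{2p}]$, depending only on $k,l$, such that for $\tau=V^{\kappa_3}$,
\begin{equation}\label{eq:avg}
|\mu(M_Tf)-\mu(f)|\ll\tau^{-1}\cS_d(f)\qquad\text{whenever }1\le T\le\tau^{2p}.
\end{equation}
We distinguish three cases.

\smallskip
\emph{Case 1: $\Delta^+(x_0)\le\tau$.} Take $S=P^+$. By Lemma~\ref{lem:Porbit}, $Sx_0$ is closed and has volume $\ll\tau^p\le V^{1/2}$. The probability measure $\int\mu_{W^+x}\,d\mu(x)$ is carried by $Sx_0$ and is $W^+$-invariant. It is also $H$-invariant, because $H$ normalizes $W^+$ and preserves $\mu$. So it equals $\mu_{Sx_0}$. Integrating Lemma~\ref{lem:torus} against $\mu$ and using \eqref{eq:avg} with $T=\tau^{2p}$, we obtain
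\[
|\mu(f)-\mu_{Sx_0}(f)|\ll\tau^{-1}\cS_d(f).
\]

\smallskip
\emph{Case 2: $\Delta^-(x_0)\le1/\tau$.} Take $S=P^-$. By Lemma~\ref{lem:Porbit}, $Sx_0$ is closed and has volume $\ll1$. By \eqref{eq:Delta} we have $\height\gg\tau$ on all of $Sx_0\supset Hx_0$. So by \eqref{eq:sob}, both $\mu(f)$ and $\mu_{Sx_0}(f)$ are $O(\tau^{-1}\cS_d(f))$.

\smallskip
\emph{Case 3: $\Delta^+(x_0)>\tau$ and $\Delta^-(x_0)>1/\tau$.} Take $S=G$, so that $\vol(Sx_0)\ll1$. By \eqref{eq:Delta}, Corollary~\ref{cor:nondiv} applies to the closed orbit $Ha_\tau^{-1}x_0=a_\tau^{-1}Hx_0$. Thus for $R\ge1$ we have $\height(a_\tau^{-1}x)\le R$ outside a set of $\mu$-measure $\ll R^{-\star}$. Lemma~\ref{lem:thick} and \eqref{eq:avg} with $T=\tau$ now give
\[
|\mu(f)-m(f)|\ll\bigl(\tau^{-1}+R^\star\tau^{-\star}+R^{-\star}\bigr)\cS_d(f).
\]
Take $R$ to be a small power of $\tau$.

\smallskip
In each case $|\mu(f)-\mu_{Sx_0}(f)|\ll V^{-\star}\cS_d(f)$ and $\vol(Sx_0)\ll V^{1/2}$. The latter gives $\vol(Sx_0)\le V$ once $V_0$ is large enough.
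\end{proof}

\end{document}
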